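\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{tikz}

\newcommand{\N}{\mathbb{N}}
\newcommand{\genset}[1]{\langle#1\rangle}
\newcommand{\along}[2]{(#1\rightsquigarrow #2)}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title{Cycle lengths in semigroups based on digraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Each arc $(a,b)$ of a digraph $D$ determines a transformation that moves $a$
  to $b$ and moves nothing else, and these transformations generate a semigroup
  $\genset{D}$. East, Gadouleau, and Mitchell proved that, for fixed $k$ and a
  connected graph $G$ on $n$ vertices, one can decide in $O(n)$ time whether
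  some element of $\genset{G}$ has a cycle of length greater than $k$.

  We give a short proof of this theorem from first principles. If there is a
  cycle of length greater than $k$, then there is one of length between $k+1$
  and $2k$. Such lengths are unaffected when long paths of vertices of degree
  $2$ are shortened to $2k$ vertices, and they all occur if the graph is still
  large afterwards.
\end{abstract}

\section{Introduction}

Let $[n]=\{1,\ldots,n\}$. Functions from $[n]$ to $[n]$ are called
\textit{transformations}; we write them on the right of their arguments and
compose them from left to right. For distinct $a,b\in[n]$, the \textit{arc}
$(a\to b)$ is the transformation sending $a$ to $b$ and fixing every other
point. A loopless digraph $D$ on $[n]$ gives rise to the \textit{arc-generated}
semigroup $\genset{D}$, which consists of the non-empty products of the maps
$(a\to b)$ with $(a,b)$ an arc of $D$. Distinct points $x_1,\ldots,x_m$ form a
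\textit{cycle of length $m$} of a transformation $\alpha$ if
$x_i\alpha=x_{i+1}$ for $i<m$ and $x_m\alpha=x_1$. We write $\Lambda(D)$ for
the set of all lengths of cycles of elements of $\genset{D}$, and $l(D)$ for
its largest member.

These semigroups go back to Rhodes~\cite{R10}, and their maximal subgroups were
determined by Horv\'ath, Nehaniv, and Podoski~\cite{HNP17}. The parameter $l$
was studied by East, Gadouleau, and Mitchell, whose main
theorem~\cite[Theorem~13]{EGM19} says that, for fixed $k$, the inequality
$l(G)\leq k$ can be decided in $O(n)$ time for connected graphs $G$. Their
proof rests on an exact calculation of $l$ for two graphs joined by a long
path~\cite[Proposition~9]{EGM19}, which takes several pages. It also uses
Wilson's theorem on sliding puzzles~\cite{W74}, a computer calculation for an
exceptional graph, a bound on the number of leaves of spanning
trees~\cite{BK12}, and an algorithm for finding blocks~\cite{HT73}.

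Other routes to the theorem are available. One is through the structure theorem
and linear time algorithm of~\cite{HNP17}. Another is through the theory of
pebble motion on graphs, developed by Kornhauser, Miller, and
Spirakis~\cite{KMS84}; see~\cite{GH10,Y13} for linear time feasibility tests,
and~\cite[Section~4]{BEEGHPT} for a direct treatment of the graphs on which
pebbles cannot be rearranged arbitrarily. Both routes require an analysis of
which permutations a given graph can realise. A third, non-constructive, route
combines the Graph Minor Theorem with Bodlaender's algorithm for
tree-decompositions~\cite{B96}, since the graphs with $l(G)\leq k$ form a
minor-closed class that omits a star.

The proof given here uses none of these results. It never calculates $l$ for
any family of graphs, and it needs neither permutation groups nor blocks. The
key observation is that a cycle can always be shortened while keeping at least
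half of its points (Lemma~\ref{lem:half}). So we only have to follow $2k$
points, and to so few points all long paths look alike. The resulting algorithm
is explicit, and it also decides whether a cycle of length exactly $k$ occurs.
It does not recover the exact formulae of~\cite{EGM19} or~\cite{HNP17}, which
the theorem turns out not to need.

Several of our ingredients are borrowed. The product in Lemma~\ref{lem:star} is
the one used for stars in~\cite[Lemma~8]{EGM19}, and that paper also treats
small graphs by brute force and large graphs through their paths of vertices of
degree $2$. Lemma~\ref{lem:size} is a crude form of the known fact that a
connected graph without a large star minor is a subdivision of a small
graph~\cite{KW91,FLMMRS09}; we prove what we need. Shortening long paths is a
standard reduction in parameterised algorithms, and reduction rules for a
related problem about moving agents appear in~\cite{STO26}. Our contribution is
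Lemma~\ref{lem:half}, which we have not seen elsewhere, and its use to make such
a reduction apply to $l(G)$.

Section~\ref{sec:preliminaries} fixes notation and translates cycles into the
language of pebbles. Section~\ref{sec:cyclic} contains four lemmas, the proof
of the theorem, and its extension to arbitrary digraphs.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Graphs}

Graphs are finite and simple, and an edge $\{a,b\}$ is regarded as the two arcs
$(a,b)$ and $(b,a)$. Throughout, $G$ is a connected graph with $n\geq2$
vertices. A non-empty set $S$ of vertices is \textit{connected} if it induces a
connected subgraph. A \textit{neighbour} of $S$ is a vertex outside $S$ that is
adjacent to some vertex of $S$.

Fix any vertex $\rho$ of $G$. A \textit{thread} is a component of the subgraph
induced by the vertices of degree~$2$ other than $\rho$. Every thread is an
induced path, since a thread that closed up would be a component of $G$ missing
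$\rho$. If $v_1,\ldots,v_r$ is a thread with $r\geq2$, then exactly two edges
leave it, say $\{u,v_1\}$ and $\{v_r,w\}$, where possibly $u=w$. When
$r>c\geq2$, we \textit{shorten} the thread to $c$ vertices by deleting
$v_c,\ldots,v_{r-1}$ and joining $v_{c-1}$ to $v_r$. The result is a connected
graph in which all the remaining vertices keep their degrees, and so the other
threads are unchanged.

\subsection{Arc-generated semigroups}

Given a path $a=z_0,z_1,\ldots,z_t=b$ in $G$ with $t\geq1$, put
$$\along{a}{b}=(z_0\to z_1)(z_1\to z_2)\cdots(z_{t-1}\to z_t)\in\genset{G}.$$
This map sends every vertex of the path to $b$, and fixes every vertex off the
path. In particular, $1\in\Lambda(G)$.

A \textit{placement} of $m$ pebbles is a tuple $\x=(x_1,\ldots,x_m)$ of
distinct vertices, where we think of pebble $i$ as lying on $x_i$. A
\textit{move} slides one pebble along an edge to an empty vertex. We write
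$\x\sim\y$ if some sequence of moves, possibly empty, takes $\x$ to $\y$. Moves
can be undone, so $\sim$ is an equivalence relation. Let
$\x^+=(x_2,\ldots,x_m,x_1)$.

\begin{lemma}\label{lem:pebbles}
  Let $m\geq2$. Then $m\in\Lambda(G)$ if and only if $\x\sim\x^+$ for some
  placement $\x$ of $m$ pebbles.
\end{lemma}
\begin{proof}
  ($\Rightarrow$) If a product of arcs has the cycle $x_1,\ldots,x_m$, then it
  takes $\x$ to $\x^+$, and no initial segment of the product identifies two of
  the $x_i$. So each factor either fixes the current placement or makes a move.

  ($\Leftarrow$) A move from $a$ to $b$ is performed by the arc $(a\to b)$, and
  at least one move is needed since $\x\neq\x^+$. The product of these arcs has
  the cycle $x_1,\ldots,x_m$.
\end{proof}

\section{Cyclic properties}\label{sec:cyclic}

Our goal in this section is the following result, whose first part
is~\cite[Theorem~13]{EGM19}.

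\begin{theorem}\label{th:main}
  Fix $k\geq1$. Given the adjacency lists of a connected graph $G$ on $n$
  vertices, one can decide in $O(n)$ time whether $l(G)\leq k$, and also
  whether $k\in\Lambda(G)$.
\end{theorem}

\subsection{Preliminary results}

We first reduce the question to one about cycles of bounded length.

\begin{lemma}\label{lem:half}
  If $m\in\Lambda(G)$ and $m\geq2$, then $j\in\Lambda(G)$ for some $j$ with
  $m/2\leq j<m$. Consequently, for $k\geq1$, we have $l(G)>k$ if and only if
  $\Lambda(G)$ contains one of $k+1,\ldots,2k$.
\end{lemma}
\begin{proof}
  Let $Z$ be a cycle of length $m$ of some $\alpha\in\genset{G}$. Among the
  paths of $G$ joining two distinct points of $Z$, choose a shortest one. Only
  its ends $a$ and $b$ lie in $Z$. We have $b=a\alpha^j$ and $a=b\alpha^{m-j}$
  for some $0<j<m$, and by exchanging $a$ and $b$ we may assume that
  $j\geq m/2$. Along this path, $\along{b}{a}$ sends $b$ to $a$ and fixes the
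  rest of $Z$. Hence $\alpha\along{b}{a}$ has the cycle
  $a,a\alpha,\ldots,a\alpha^{j-1}$, of length~$j$.

  If $l(G)>k$, apply this to the least $m\in\Lambda(G)$ exceeding $k$. Then
  $j\leq k$, and so $m\leq2j\leq2k$. The converse is immediate.
\end{proof}

Next, we show that short cycles do not depend on the length of a long thread.

\begin{lemma}\label{lem:thread}
  Let $c\geq2$, and let $H$ be obtained from $G$ by shortening a thread to $c$
  vertices. Then $\Lambda(G)\cap[c]=\Lambda(H)\cap[c]$.
\end{lemma}
\begin{proof}
  Both sets contain $1$, so let $2\leq m\leq c$ and consider placements of $m$
  pebbles. In either graph, let $T$ denote the thread, with its first vertex
  attached to $u$ and its last vertex attached to $w$. The \textit{pattern} of
  a placement records the position of each pebble outside $T$, together with
  the list of the pebbles on $T$ from first to last; see
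  Figure~\ref{fig:pattern}. Since $|T|\geq m$, every list fits on $T$, and so
  $G$ and $H$ have the same patterns.

  Two placements in the same graph with the same pattern are equivalent, since
  pushing the pebbles on $T$ to the front of $T$ makes them equal. A move
  within $T$ preserves the pattern, and every other move changes it in one of
  the following ways:
  \begin{enumerate}[\rm (a)]
    \item a pebble outside $T$ goes to an adjacent empty vertex outside $T$;
    \item the first pebble of the list goes to $u$, or the last goes to $w$,
      that vertex being empty;
    \item a pebble on $u$ joins the front of the list, or a pebble on $w$ joins
      the back.
  \end{enumerate}
  Conversely, each such change can be carried out from any placement with the
  given pattern. For (b), first slide the pebble to the relevant end of $T$.
  For (c), note that $T$ holds at most $m-1<|T|$ pebbles, so that the relevant
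  end can first be vacated. Thus two placements are equivalent exactly when
  their patterns are linked by changes (a)--(c), and these rules are the same
  for $G$ and $H$.

  Now suppose that $\x\sim\x^+$ in one of the graphs, and let $\y$ be a
  placement in the other with the same pattern as $\x$. Then $\y^+$ has the
  same pattern as $\x^+$, because the pebbles have only been renumbered. Hence
  $\y\sim\y^+$, and Lemma~\ref{lem:pebbles} completes the proof.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,
  vertex/.style={circle, draw, fill=white, minimum size=0.5cm, inner sep=0pt}]
  \draw (0,0) -- (7,0);
  \draw[dotted] (-0.8,0) -- (0,0);
  \draw[dotted] (7,0) -- (7.8,0);
  \foreach \i in {1,3,4,6,7} {\node[vertex] at (\i,0) {};}
  \node[vertex] at (0,0) {2};
  \node[vertex] at (2,0) {3};
  \node[vertex] at (5,0) {1};
  \node at (0,-0.6) {$u$};
  \node at (7,-0.6) {$w$};
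  \begin{scope}[shift={(10.5,0)}]
    \draw (0,0) -- (4,0);
    \draw[dotted] (-0.8,0) -- (0,0);
    \draw[dotted] (4,0) -- (4.8,0);
    \foreach \i in {3,4} {\node[vertex] at (\i,0) {};}
    \node[vertex] at (0,0) {2};
    \node[vertex] at (1,0) {3};
    \node[vertex] at (2,0) {1};
    \node at (0,-0.6) {$u$};
    \node at (4,-0.6) {$w$};
  \end{scope}
\end{tikzpicture}
\caption{Placements in $G$ (left) and $H$ (right) with the same pattern, for
$m=c=3$.}
\label{fig:pattern}
\end{figure}

The last two lemmas show that a large graph without long threads has cycles of
all small lengths.

\begin{lemma}[cf.\ Lemma 8 in \cite{EGM19}]\label{lem:star}
  If some connected set $S$ of vertices of $G$ has more than $c$ neighbours,
  then $[c]\subseteq\Lambda(G)$.
\end{lemma}
\begin{proof}
  Let $m\in[c]$, and let $a_0,\ldots,a_m$ be distinct neighbours of $S$. For
  $i\neq j$, let $\along{a_i}{a_j}$ follow a path whose inner vertices lie in
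  $S$, so that $a_i$ is the only neighbour of $S$ that it moves. Then
  $$\along{a_m}{a_0}\along{a_{m-1}}{a_m}\cdots\along{a_1}{a_2}\along{a_0}{a_1}$$
  has the cycle $a_1,\ldots,a_m$.
\end{proof}

\begin{lemma}\label{lem:size}
  Let $c\geq2$. If every thread of $G$ has at most $c$ vertices, and every
  connected set has at most $c$ neighbours, then $n\leq6c^3$.
\end{lemma}
\begin{proof}
  Let $P$ be a shortest path $\rho=p_0,p_1,\ldots,p_d$ from $\rho$ to a vertex
  farthest from $\rho$. For $1\leq i\leq d$, the vertices at distance $i$ from
  $\rho$ are the neighbours of the connected set of vertices at distance less
  than~$i$. Hence $n\leq1+cd$.

  Since $P$ is a shortest path, it is induced, and each of its at most $c$
  neighbours is adjacent to at most three of its vertices. So at most $3c$ of
  $p_1,\ldots,p_{d-1}$ have degree other than $2$. Any $c+1$ consecutive
  vertices among $p_1,\ldots,p_{d-1}$ include one of these, since otherwise
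  they would lie in a single thread. Therefore $d-1<(3c+1)(c+1)$, and
  $n\leq1+c(3c+1)(c+1)\leq6c^3$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Put $c=2k$. By Lemma~\ref{lem:half}, the set $\Lambda(G)\cap[c]$ answers both
  questions. We compute it in three steps.
  \begin{enumerate}
    \item Shorten every thread with more than $c$ vertices to $c$ vertices, and
      call the resulting graph $H$.
    \item If $H$ has more than $6c^3$ vertices, output $[c]$.
    \item Otherwise, list the elements of $\genset{H}$ and output
      $\Lambda(H)\cap[c]$.
  \end{enumerate}
  By Lemma~\ref{lem:thread}, applied to one thread at a time,
  $\Lambda(G)\cap[c]=\Lambda(H)\cap[c]$. This justifies Step~3. In Step~2,
  Lemma~\ref{lem:size} provides a connected set of vertices of $H$ with more
  than $c$ neighbours, and so $[c]\subseteq\Lambda(H)$ by Lemma~\ref{lem:star}.

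  The vertices of degree $2$ are found by reading at most three entries of each
  adjacency list. Tracing and shortening the threads involves only the lists of
  these vertices, since both ends of each thread are kept. Steps~1 and~2
  therefore take $O(n)$ time, however many edges $G$ has. Step~3 is applied to
  a graph with at most $48k^3$ vertices, so its cost is bounded in terms of $k$
  alone.
\end{proof}

As in~\cite{EGM19}, the general case reduces to that of connected graphs. For
this we use a lemma of Nehaniv and Rhodes~\cite[Lemma~6.51b]{R10}, also proved
in~\cite[Section~2]{HNP17}: a strongly connected digraph generates the same
semigroup as its underlying graph.

\begin{corollary}
  Fix $k\geq1$. Given a digraph $D$ with $n$ vertices and $e\geq1$ arcs, one
  can decide in $O(n+e)$ time whether $l(D)\leq k$, and also whether
  $k\in\Lambda(D)$.
\end{corollary}
\begin{proof}
  Clearly $1\in\Lambda(D)$. Suppose that a product of arcs of $D$ has a cycle
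  of length at least $2$. As the factors are applied, the points of the cycle
  trace out walks that together form a closed walk, and so they stay within one
  strong component $C$. Factors that are not arcs of $C$ never move these
  points, and may be deleted. Thus $\Lambda(D)$ is the union of $\{1\}$ and the
  sets $\Lambda(C)$, where $C$ ranges over the strong components with at least
  two vertices. These components and their underlying graphs can be found in
  $O(n+e)$ time~\cite{T72}, and Theorem~\ref{th:main} applies to each of them.
\end{proof}

\end{document}
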